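\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newenvironment{eproof}{\noindent\emph{\textbf{Proof}}\\$\lhd$~}{~$\rhd$\medskip}

\newcommand{\R}{\mathbf{R}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\hh}{\mathsf{P}}
\newcommand{\entro}{\mathcal{E}\!nt}
\newcommand{\cost}{\mathcal{A}^{\ep}_{\entro}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dvol}{\,d\vol}

\begin{document}

\title{Contraction of the entropic cost via a backward heat equation -- A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gentil, L\'eonard and Ripani proved that, on a compact Riemannian manifold with Ricci curvature bounded from below, the entropic cost satisfies a dimensional contraction inequality along the heat flow. Their proof rests on a coercive estimate for the Hodge--de Rham semigroup on $1$-forms.

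We give a short proof of the same theorem in which only functions are evolved. The kinetic energy and the Fisher information are two values of one dual norm. We estimate this norm with an explicit test function, which solves a backward heat equation with the logarithm of the density as a source. The estimate then reduces to Bochner's inequality for functions and the completion of a square.
\end{abstract}

\noindent{\bf Key words:} Schr\"odinger problem, entropic cost, heat semigroup, duality, curvature-dimension condition.

\tableofcontents

\section{Introduction}

The entropic cost between two probability densities $\mu,\nu$ on a Riemannian manifold $N$ is
$$
\cost(\mu,\nu)=\inf_{(\mu_s)}\int_0^1\Big(\frac12|\dot\mu_s|^2_{\mu_s}+\frac{\ep^2}{2}\int|\nabla\log\mu_s|^2\,d\mu_s\Big)ds,
$$
where $(\mu_s)$ is a path from $\mu$ to $\nu$ and $|\dot\mu_s|_{\mu_s}$ is its Wasserstein speed. For $\ep=0$ it is half the squared Wasserstein distance. For $\ep>0$ it is the value of the Schr\"odinger problem, up to normalization and to the entropies of the endpoints \cite{CGP,GLR17}.

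Let $N$ be compact and $n$-dimensional with $\mathrm{Ric}\ge\rho$. Write $(\hh_t)$ for the heat semigroup and $\entro(\mu)=\int\mu\log\mu\dvol$. The main rigorous result of Gentil, L\'eonard and Ripani \cite[Thm.~37]{GLR20} is the inequality
\begin{equation}\label{eq-main}
\cost(\hh_t\mu,\hh_t\nu)\le e^{-2\rho t}\cost(\mu,\nu)-\frac1n\int_0^te^{-2\rho(t-u)}\big(\entro(\hh_u\mu)-\entro(\hh_u\nu)\big)^2du.
\end{equation}
The purpose of this note is to prove it in a simpler way.

\medskip
\noindent\emph{Earlier proofs.}\
For $\ep=0$, the inequality without its last term is due to von Renesse and Sturm \cite{vRS}. The dimensional term was found in $\R^n$ by Bolley, Gentil and Guillin \cite{BGG}, and on compact manifolds by Gentil \cite{Gen}. In \cite{BGGK} it is deduced, in greater generality, from the evolution variational inequality of Erbar, Kuwada and Sturm \cite{EKS}. For $\ep>0$, Euclidean versions have been obtained by differentiating the cost with the help of the solution of the Schr\"odinger problem: see Ripani \cite{Rip}, whose remainder term is sharper, and Clerc \cite{Cle}.

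The only written proof of the full statement that we know is the one in \cite{GLR20}, which follows \cite{Gen}. It evolves the momentum of a path by the Hodge--de Rham semigroup. It needs the commutation of this semigroup with the divergence, a refined Bochner--Lichnerowicz--Weitzenb\"ock formula for $1$-forms, the pointwise estimate \cite[Thm.~3.8]{Gen} derived from them, and a second computation for the Fisher information.

\medskip
\noindent\emph{The present proof.}\
All these steps are replaced by one differentiation, thanks to two observations.
\begin{itemize}
\item The two terms of the action are the squared norms of $\partial_s\mu_s$ and $\Delta\mu_s$ in the same weighted negative Sobolev space. Both functions evolve by the heat equation when the path does, so one estimate covers both terms.
\item This norm is a supremum over test functions. If the test function is carried backward by the heat equation \emph{with a suitable multiple of $\log\hh_u\mu$ as a source}, the entropy term of \eqref{eq-main} comes out of Bochner's inequality directly.
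\end{itemize}
Estimating the action of an evolved path is the Eulerian strategy of Otto and Westdickenberg \cite{OW}, see also Daneri and Savar\'e \cite{DS}. The closest earlier argument is the Hamiltonian form of this strategy given by Ambrosio, Mondino and Savar\'e \cite[Sec.~2]{AMS}. It combines duality with the Bakry--\'Emery computation \cite{BE} along the homogeneous backward equation; Kuwada's duality \cite{Kuw} is in the same spirit. There the heat flow gives the dimension-free estimate, and the dimension is reached through nonlinear diffusions. In \cite{DS,EKS}, entropy terms enter action estimates through a time change. Our contribution is the choice of the source term, which we have not found elsewhere.

\medskip
Section~\ref{sec-warm} explains this choice in finite dimension and is not needed for the proof. Section~\ref{sec-setting} fixes the notation. The whole proof is in Section~\ref{sec-contraction}.

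\section{Warm up in $\R^d$}\label{sec-warm}

Let $F:\R^d\to\R$ be smooth and $(\rho,n)$-convex, that is $F''\ge\rho\,\mathrm{Id}+F'\otimes F'/n$. Consider a gradient flow $\dot x=-F'(x)$ and a solution of the linearized equation $\dot v=-F''(x)v$, and put $a=F'(x)\cdot v$. We wish to bound $|v|^2/2$, which is the supremum over $p$ of $\Lambda=p\cdot v-|p|^2/2$.

Let $p$ solve the adjoint equation with a source,
$$
\dot p-F''(x)p=-2\rho p-b\,F'(x),
$$
where $b$ is a real function of time. With $y=F'(x)\cdot p$ we find
$$
\dot\Lambda+2\rho\Lambda=-ab+by+\rho|p|^2-F''(x)(p,p)\le-ab+by-\frac{y^2}{n}\le-ab+\frac{nb^2}{4}.
$$
The last bound does not involve $p$, so it survives the supremum. The usual choice $b=0$ loses the dimension. The best choice is $b=2a/n$, which gives $-a^2/n$.

On the manifold, $F$ becomes the entropy, $p$ a function $\phi$, and $F'(x)$ the function $\log\mu$.

\section{The setting}\label{sec-setting}

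As in \cite[Sec.~5]{GLR20}, $N$ is a smooth, compact, connected Riemannian manifold without boundary, and $\vol$ is its normalized volume. A \emph{density} is a smooth positive function $\mu$ with $\int\mu\dvol=1$, and we identify it with the measure $\mu\,\vol$. A \emph{path} is a family of densities $(\mu_s)_{0\le s\le1}$ which is smooth in $(s,x)$.

\subsubsection*{Carr\'e du champ and heat semigroup}

We write $\Gamma(f,g)=\nabla f\cdot\nabla g$, $\Gamma(f)=\Gamma(f,f)$ and $\Gamma_2(f)=\frac12\Delta\Gamma(f)-\Gamma(f,\Delta f)$. If $N$ has dimension $n$ and $\mathrm{Ric}\ge\rho$, Bochner's formula $\Gamma_2(f)=\|\nabla^2f\|_{\mathrm{HS}}^2+\mathrm{Ric}(\nabla f,\nabla f)$ gives, for every smooth $f$,
\begin{equation}\label{eq-cd}
\Gamma_2(f)\ge\rho\,\Gamma(f)+\frac1n(\Delta f)^2,
\end{equation}
see \cite{BGL}. This is the only geometric input.

The heat semigroup $\hh_t=e^{t\Delta}$ preserves integrals and positivity. If $f$ is smooth, possibly with parameters, then $\hh_tf$ is jointly smooth in $t\ge0$, $x$ and the parameters. Since $N$ is compact, all the differentiations under the integral sign and integrations by parts below are legitimate.

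\subsubsection*{Entropic cost}

Let $\mu$ be a density and $\sigma$ a smooth function with $\int\sigma\dvol=0$. The Wasserstein norm of $\sigma$ at $\mu$ is defined by
$$
\|\sigma\|_\mu^2=\int\Gamma(\Phi)\,d\mu,\qquad\text{where}\quad-\nabla\cdot(\mu\nabla\Phi)=\sigma.
$$
This elliptic equation has a smooth solution $\Phi$, unique up to a constant. For any smooth $\phi$ we have $\int\phi\sigma\dvol=\int\Gamma(\phi,\Phi)\,d\mu$. Expanding $\int\Gamma(\phi-\Phi)\,d\mu\ge0$, we obtain the familiar dual formula
\begin{equation}\label{eq-dual}
\frac12\|\sigma\|_\mu^2=\sup_{\phi\in\mathcal C^\infty(N)}\int\Big(\phi\,\sigma-\frac12\Gamma(\phi)\,\mu\Big)\dvol.
\end{equation}
The speed of a path is $|\dot\mu_s|_{\mu_s}=\|\partial_s\mu_s\|_{\mu_s}$. The Fisher information is a norm of the same kind: $\sigma=\Delta\mu$ corresponds to $\Phi=-\log\mu$, so that
$$
\int|\nabla\log\mu|^2\,d\mu=\|\Delta\mu\|_\mu^2.
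$$
The definition of the cost in \cite[Sec.~5.1]{GLR20} therefore reads as follows.

\begin{defi}[Entropic cost]
For $\ep\ge0$ and two densities $\mu,\nu$,
$$
\cost(\mu,\nu)=\inf_{(\mu_s)}\int_0^1\Big(\frac12\|\partial_s\mu_s\|_{\mu_s}^2+\frac{\ep^2}{2}\|\Delta\mu_s\|_{\mu_s}^2\Big)ds,
$$
the infimum being over all paths with $\mu_0=\mu$ and $\mu_1=\nu$.
\end{defi}

In \cite{GLR20} the cost is also written as an infimum over smooth pairs $(\mu_s,\nabla\Phi_s)$ solving the continuity equation. This is the same number, since a path determines $\nabla\Phi_s$, smoothly in $s$ by standard elliptic theory. From now on we only use \eqref{eq-dual}, and $\Phi$ plays no role in the proof.

\section{Contraction inequality}\label{sec-contraction}

\subsection{Contraction of the norm}

\begin{lem}[Contraction of tangent vectors]\label{lem-main}
Assume \eqref{eq-cd}. Let $\mu$ be a density and $\sigma$ a smooth function with zero integral. For $u\ge0$, set
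$$
\mu_u=\hh_u\mu,\qquad\sigma_u=\hh_u\sigma,\qquad a_u=\int\sigma_u\log\mu_u\dvol.
$$
Then, for all $t\ge0$,
\begin{equation}\label{eq-lem}
\frac12\|\sigma_t\|_{\mu_t}^2\le\frac{e^{-2\rho t}}{2}\|\sigma\|_\mu^2-\frac1n\int_0^te^{-2\rho(t-u)}a_u^2\,du.
\end{equation}
\end{lem}

\begin{eproof}
Fix $t$ and a smooth function $\phi$. For $0\le u\le t$, define
\begin{equation}\label{eq-test}
\phi_u=e^{2\rho(t-u)}\hh_{t-u}\phi+\frac2n\int_u^te^{2\rho(r-u)}a_r\,\hh_{r-u}(\log\mu_r)\,dr.
\end{equation}
This function is smooth, $\phi_t=\phi$, and
\begin{equation}\label{eq-back}
w_u:=\partial_u\phi_u+\Delta\phi_u=-2\rho\,\phi_u-\frac{2a_u}{n}\log\mu_u.
\end{equation}
Let
$$
\Lambda(u)=\int\Big(\phi_u\sigma_u-\frac12\Gamma(\phi_u)\,\mu_u\Big)\dvol.
$$
We differentiate, using $\partial_u\sigma_u=\Delta\sigma_u$, $\partial_u\mu_u=\Delta\mu_u$ and the symmetry of $\Delta$:
\begin{align}
\Lambda'(u)&=\int w_u\sigma_u\dvol-\int\Big(\Gamma(\phi_u,\partial_u\phi_u)+\frac12\Delta\Gamma(\phi_u)\Big)d\mu_u\notag\\
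&=\int w_u\sigma_u\dvol-\int\Gamma(\phi_u,w_u)\,d\mu_u-\int\Gamma_2(\phi_u)\,d\mu_u.\label{eq-der}
\end{align}
Now insert \eqref{eq-back}. Since $\int\Gamma(\phi_u,\log\mu_u)\,d\mu_u=-\int\Delta\phi_u\,d\mu_u$ and $\mu_u$ has mass one,
\begin{align*}
\Lambda'(u)+2\rho\Lambda(u)
&=-\int\Big(\Gamma_2(\phi_u)-\rho\,\Gamma(\phi_u)+\frac{2a_u}{n}\Delta\phi_u+\frac{2a_u^2}{n}\Big)d\mu_u\\
&\overset{\eqref{eq-cd}}{\le}-\frac1n\int\Big((\Delta\phi_u+a_u)^2+a_u^2\Big)d\mu_u\ \le\ -\frac{a_u^2}{n}.
\end{align*}
Hence
$$
\Lambda(t)\le e^{-2\rho t}\Lambda(0)-\frac1n\int_0^te^{-2\rho(t-u)}a_u^2\,du.
$$
By \eqref{eq-dual}, $\Lambda(0)\le\frac12\|\sigma\|_\mu^2$, and the supremum of $\Lambda(t)$ over $\phi$ is $\frac12\|\sigma_t\|_{\mu_t}^2$. As $a_u$ does not depend on $\phi$, this proves \eqref{eq-lem}.
\end{eproof}

\subsection{Contraction of the cost}

\begin{theo}[Gentil--L\'eonard--Ripani]\label{theo-main}
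Let $N$ be a smooth, compact, connected Riemannian manifold of dimension $n$, with $\mathrm{Ric}\ge\rho$ for some $\rho\in\R$. Then \eqref{eq-main} holds for all $\ep\ge0$, all $t\ge0$ and all smooth positive probability densities $\mu,\nu$.
\end{theo}

\begin{eproof}
Let $(\mu_s)$ be a path from $\mu$ to $\nu$ and put $\mu_{s,u}=\hh_u\mu_s$. For each $s$ we apply Lemma~\ref{lem-main} twice at the density $\mu_s$.
\begin{itemize}
\item With $\sigma=\partial_s\mu_s$, we have $\sigma_u=\partial_s\mu_{s,u}$. This function has zero integral, so $a_u=\partial_s\entro(\mu_{s,u})$.
\item With $\sigma=\Delta\mu_s$, we have $\sigma_u=\Delta\mu_{s,u}$. Here we discard the last term of \eqref{eq-lem}, which is nonpositive.
\end{itemize}
Add $\ep^2$ times the second inequality to the first and integrate in $s$. Since $(\mu_{s,t})_{0\le s\le1}$ is a path from $\hh_t\mu$ to $\hh_t\nu$, we get
\begin{multline*}
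\cost(\hh_t\mu,\hh_t\nu)\le e^{-2\rho t}\int_0^1\Big(\frac12\|\partial_s\mu_s\|_{\mu_s}^2+\frac{\ep^2}{2}\|\Delta\mu_s\|_{\mu_s}^2\Big)ds\\
-\frac1n\int_0^te^{-2\rho(t-u)}\int_0^1\big(\partial_s\entro(\mu_{s,u})\big)^2ds\,du.
\end{multline*}
By Jensen's inequality, the inner integral in the last term is at least $\big(\entro(\hh_u\nu)-\entro(\hh_u\mu)\big)^2$, which does not depend on the path. Taking the infimum over $(\mu_s)$ gives \eqref{eq-main}.
\end{eproof}

\begin{rem}[Comparison with the Eulerian computation]\rm
Inequality \eqref{eq-lem} itself is not new: it follows by integrating \cite[Thm.~3.8]{Gen} over $N$. It can also be reached along the lines of \cite{OW}. Indeed, \eqref{eq-der} holds for any smooth family $(\phi_u)$. If one takes the solution $\Phi_u$ of $-\nabla\cdot(\mu_u\nabla\Phi_u)=\sigma_u$, the terms in $w_u$ cancel and Otto and Westdickenberg's identity is left. One concludes with \eqref{eq-cd}, the Cauchy--Schwarz inequality and $\int\Delta\Phi_u\,d\mu_u=-a_u$. This would be a rigorous form of the heuristic argument of \cite[Sec.~4.2]{GLR20}. That computation is also short, but it requires solving an elliptic equation at every time and differentiating its solution along the flow. The explicit function \eqref{eq-test} removes this step.
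\end{rem}

\subsection{Conclusion}

\begin{itemize}
\item The proof uses the scalar heat semigroup, integration by parts and \eqref{eq-cd}. It involves no differential forms, no minimizer of the Schr\"odinger problem and no prior contraction estimate. For $\ep=0$ the cost is $W_2^2/2$ by \cite[Prop.~4.3]{OW}, so we have also reproved the Wasserstein inequality of \cite{Gen}.

\item The argument applies word for word to $L=\Delta-\nabla V\cdot\nabla$ on $N$, with $V$ smooth, whenever $L$ satisfies \eqref{eq-cd} for some $\rho\in\R$ and $n\in(0,\infty]$. One replaces $\Delta$ by $L$, and takes densities, entropy and divergence relative to $e^{-V}\vol$.
\end{itemize}

\begin{thebibliography}{99}\small

\bibitem{AMS} L.~Ambrosio, A.~Mondino and G.~Savar\'e. Nonlinear diffusion equations and curvature conditions in metric measure spaces. \emph{Mem. Amer. Math. Soc.} 262, 2019. arXiv:1509.07273.

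\bibitem{BE} D.~Bakry and M.~\'Emery. Diffusions hypercontractives. In \emph{S\'eminaire de probabilit\'es XIX}, Lecture Notes in Math. 1123, 177--206. Springer, 1985.

\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux. \emph{Analysis and geometry of Markov diffusion operators}. Springer, 2014.

\bibitem{BGG} F.~Bolley, I.~Gentil and A.~Guillin. Dimensional contraction via Markov transportation distance. \emph{J. Lond. Math. Soc.} 90, 2014. arXiv:1304.1929.

\bibitem{BGGK} F.~Bolley, I.~Gentil, A.~Guillin and K.~Kuwada. Equivalence between dimensional contractions in Wasserstein distance and the curvature-dimension condition. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 18, 2018. arXiv:1510.07793.

\bibitem{CGP} Y.~Chen, T.~Georgiou and M.~Pavon. On the relation between optimal transport and Schr\"odinger bridges: a stochastic control viewpoint. \emph{J. Optim. Theory Appl.} 169, 671--691, 2016.

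\bibitem{Cle} G.~Clerc. Regularity properties of the Schr\"odinger cost. arXiv:2104.06009.

\bibitem{DS} S.~Daneri and G.~Savar\'e. Eulerian calculus for the displacement convexity in the Wasserstein distance. \emph{SIAM J. Math. Anal.} 40, 1104--1122, 2008.

\bibitem{EKS} M.~Erbar, K.~Kuwada and K.-T.~Sturm. On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces. \emph{Invent. Math.} 201, 993--1071, 2015.

\bibitem{Gen} I.~Gentil. Dimensional contraction in Wasserstein distance for diffusion semigroups on a Riemannian manifold. \emph{Potential Anal.} 42, 2015. arXiv:1310.4264.

\bibitem{GLR17} I.~Gentil, C.~L\'eonard and L.~Ripani. About the analogy between optimal transport and minimal entropy. \emph{Ann. Fac. Sci. Toulouse Math.} 26, 569--600, 2017.

\bibitem{GLR20} I.~Gentil, C.~L\'eonard and L.~Ripani. Dynamical aspects of the generalized Schr\"odinger problem via Otto calculus -- A heuristic point of view. \emph{Rev. Mat. Iberoam.} 36, 2020. arXiv:1806.01553.

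\bibitem{Kuw} K.~Kuwada. Duality on gradient estimates and Wasserstein controls. \emph{J. Funct. Anal.} 258, 3758--3774, 2010.

\bibitem{OW} F.~Otto and M.~Westdickenberg. Eulerian calculus for the contraction in the Wasserstein distance. \emph{SIAM J. Math. Anal.} 37, 1227--1255, 2005.

\bibitem{vRS} M.-K.~von Renesse and K.-T.~Sturm. Transport inequalities, gradient estimates, entropy, and Ricci curvature. \emph{Comm. Pure Appl. Math.} 58, 923--940, 2005.

\bibitem{Rip} L.~Ripani. Convexity and regularity properties for entropic interpolations. \emph{J. Funct. Anal.} 277, 2019. arXiv:1711.08230.

\end{thebibliography}

\end{document}
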